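\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\betaeff}{\beta_{\mathrm{eff}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The Discrete Gaussian model at high temperature.\\
The scaling limit by a change of variables}
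\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Park and Rodriguez proved that, at high temperature, the
infinite-volume Discrete Gaussian model in two dimensions scales to a multiple
of the Gaussian free field. We give a short, self-contained proof, for the same
finite-range interactions and with an exponential bound of the same strength on
the effective temperature.

After Gaussian noise is added, a change of variables that moves each height by
at most one turns the model into a uniformly convex gradient model, which can be
homogenised. The macroscopic and mesoscopic limits on the torus follow at the
same time.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This article gives a new proof of the main theorem of Bauerschmidt, Park and
Rodriguez \cite{BPR2} on the Discrete Gaussian model, the integer-valued version
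of the lattice free field. The model describes an interface with a roughening
transition, and the theorem identifies its large-scale fluctuations deep in the
rough phase. We refer to \cite{BPR1,BPR2} for background, but use none of their
results.

\subsection{The model on the torus and in infinite volume}

Fix a finite set $J\subset\Z^2\setminus\{0\}$ that contains the four nearest
neighbours of the origin and is invariant under lattice rotations and
reflections. Set
\[
 (\Delta_Jf)_x=\frac1{|J|}\sum_{y\in J}(f_{x+y}-f_x),\qquad
 v_J^2=\frac1{2|J|}\sum_{y\in J}y_1^2 .
\]
On the torus $\Lambda_n=(\Z/n\Z)^2$, the \emph{Discrete Gaussian model} at
temperature $\beta>0$ is given by
\begin{equation}\label{eq:model}
 \avg{F}^{\Lambda_n}_{J,\beta}\propto
 \sum_{\sigma\in(2\pi\Z)^{\Lambda_n}:\,\sigma_0=0}
 e^{-\frac1{2\beta}(\sigma,-\Delta_J\sigma)}F(\sigma).
\end{equation}
As in \cite{BPR2}, the infinite-volume state $\avg{\cdot}^{\Z^2}_{J,\beta}$ is the
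weak limit of the gradient field along $n=2^N$. For large $\beta$, our argument
also shows that this limit exists, even along all integers $n$; see
Appendix~\ref{app:limit}.

\subsection{Main results}

Let $f\in C_c^\infty(\R^2)$ have integral zero. We discretise it by any functions
$f_\epsilon:\Z^2\to\R$ such that, for some constant $C_f$ and as $\epsilon\to0$,
\begin{equation}\label{eq:feps}
 \sum_xf_\epsilon(x)=0,\qquad
 \supp f_\epsilon\subset[-C_f/\epsilon,C_f/\epsilon]^2,\qquad
 \max_x|\epsilon^{-2}f_\epsilon(x)-f(\epsilon x)|\to0 .
\end{equation}

\begin{theorem}\label{thm:main}
There is $\beta_0(J)<\infty$ and, for each $\beta\ge\beta_0(J)$, a positive number
$\betaeff(J,\beta)=\beta+O_J(\beta^2e^{-\beta/8})$ such that, for all $f$ and
$f_\epsilon$ as above,
\[
 \lim_{\epsilon\to0}\log\avg{e^{(f_\epsilon,\sigma)}}^{\Z^2}_{J,\beta}
 =\frac{\betaeff(J,\beta)}{2v_J^2}\,(f,(-\Delta_{\R^2})^{-1}f)_{\R^2}.
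\]
\end{theorem}

This is \cite[Theorem~1.1]{BPR2}, with any $c<1/8$ as the universal constant in
$\betaeff=\beta+O_J(e^{-c\beta})$. The bounds on derivatives of $f_\epsilon$
assumed there are not needed.

Delocalisation at high temperature is due to Fr\"ohlich and Spencer \cite{FS}.
The scaling limit was obtained in \cite{BPR1,BPR2} by a renormalisation group
analysis, which has since been extended to other observables \cite{Park,PW}.
A recent preprint of OpenAI \cite{OAI} treats the torus limit in the entire rough
phase. It combines lattice Gaussian inequalities with limits in free rectangles
and an annular exploration, and uses renormalisation group maps for its
high-temperature and critical asymptotics. Our method is restricted to large
$\beta$. In that range it needs no covariance decomposition, polymer expansion,
large-field regulator, stable manifold theorem or correlation inequality.
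The main outside tools are Cauchy's estimate, Parseval's identity and basic facts
on finite-dimensional diffusions.

Several ingredients have a history. The initial smoothing is a variant of the
first step of \cite{BPR1}. The use of spin waves to suppress charged terms is
the central idea of \cite{FS}. Removing oscillating terms by successive analytic
changes of variables is Kolmogorov's method \cite{Kol}, and changing a density by
a flow is Moser's \cite{Mos}; see \cite{Weg,Lus} for related ideas in field
theory. The treatment of the convex model follows Naddaf and Spencer \cite{NS}
and Giacomin, Olla and Spohn \cite{GOS}, through the Helffer--Sj\"ostrand
representation \cite{HS} and correctors \cite{PV}. We give it in full because
our potential is many-body and has unbounded range. Other reductions to convex
models followed by homogenisation appear in \cite{DW}, for the Villain model in
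$d\ge3$, and in \cite{BS,BCS}, for nonconvex gradient potentials. What is new, to
our knowledge, is Theorem~\ref{thm:normal} and the explicit vector field of
Lemma~\ref{lem:field} on which it rests.

We deduce Theorem~\ref{thm:main} from a statement on the torus. Call a sequence
of functions $f=f^{(n)}:\Lambda_n\to\R$, with $n\to\infty$ along any sequence of
integers, \emph{diffuse} if
\begin{equation}\label{eq:diffuse}
 \sum_xf_x=0,\qquad
 \sup_n\big(\|f\|_1+(f,(-\Delta)^{-1}f)\big)<\infty,\qquad \|f\|_2\to0,
\end{equation}
where $\Delta$ is the unnormalised nearest-neighbour Laplacian.

\begin{theorem}\label{thm:torus}
With $\beta\ge\beta_0(J)$ and $\betaeff$ as in Theorem~\ref{thm:main}, every
diffuse sequence satisfies
\[
 \log\avg{e^{(f,\sigma)}}^{\Lambda_n}_{J,\beta}
 -\frac{\betaeff(J,\beta)}{2v_J^2}\,(f,(-\Delta)^{-1}f)\to0 .
\]
\end{theorem}

This covers the macroscopic test functions of \cite{BPR1} and the mesoscopic ones
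of \cite[Theorem~1.2]{BPR2}, with no restriction on the side lengths.

\subsection{Outline of the paper}

Section~\ref{sec:reduction} states two results and derives the main theorems from
them. The first, a change of variables to a convex gradient model, is proved in
Section~\ref{sec:change}. The second, a central limit theorem for that model, is
proved in Section~\ref{sec:hom}.

\subsection{Notation}

Constants $c,C>0$ depend only on $J$, unless a subscript indicates otherwise, and
$\beta$ is always large in terms of $J$. For $x\in\Z^2$, $|x|$ is the maximum
norm, $B_r=\{x:|x|\le r\}$ and $(\tau_x\varphi)_z=\varphi_{x+z}$. Fields on
$\Lambda_n$ are identified with $n\Z^2$-periodic fields on $\Z^2$. The pairing
$(\cdot,\cdot)$ and the norms $\|\cdot\|_p$ refer to counting measure, and
$\hat f(p)=\sum_xf_xe^{-ip\cdot x}$ for $p\in(-\pi,\pi]^2$.

We write $\nabla$ for the forward lattice gradient, so that
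$-\Delta=\nabla^*\nabla$. Inverses of convolution operators that annihilate
constants are taken on functions of sum zero, and are set to zero on constants.
The symbol $\partial$ denotes the gradient with respect to the field $\varphi$,
and $\partial_\psi$ the derivative in the direction $\psi$.

\section{Reduction to a convex gradient model}\label{sec:reduction}

\subsection{Smoothing the heights}

Let
\[
 T=1+\tfrac14\Delta_J,\qquad Q=\beta^{-1}(-\Delta_J)T,\qquad
 \vartheta(t)=\sum_{q\in\Z}e^{-\beta q^2/8}e^{iqt}.
\]
The matrix $T$ is stochastic and $\frac12\le T\le1$. The operator $Q$ has range
$\ell_0=2\max_{y\in J}|y|$, and since $J$ contains the nearest neighbours,
\begin{equation}\label{eq:Q}
 c\beta^{-1}(-\Delta)\le Q\le C\beta^{-1}(-\Delta).
\end{equation}
Let $\Omega_n$ be $\R^{\Lambda_n}$ modulo constant fields with value in $2\pi\Z$.
Let $\sigma$ have law \eqref{eq:model}, and let $\zeta$ be an independent centred
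Gaussian field with covariance $\frac\beta4T^{-1}$.

\begin{lemma}\label{lem:smooth}
The density of $\sigma+\zeta$ on $\Omega_n$ is proportional to
$e^{-\frac12(\varphi,Q\varphi)}\prod_x\vartheta((T\varphi)_x)$.
\end{lemma}

\begin{proof}
The joint weight of $\sigma$ and $\varphi=\sigma+\zeta$ is the exponential of
$-2/\beta$ times
\[
 (\sigma,(1-T)\sigma)+(\varphi-\sigma,T(\varphi-\sigma))
 =\|\sigma-T\varphi\|_2^2+(\varphi,(1-T)T\varphi).
\]
Passing to $\Omega_n$ removes the constraint $\sigma_0=0$. The sum over $\sigma$
then factorises, and $\sum_{s\in2\pi\Z}e^{-2(s-t)^2/\beta}\propto\vartheta(t)$ by
Poisson summation.
\end{proof}

\subsection{Strategy}

The potential $-\log\vartheta$ is exponentially small. It still destroys
convexity, because it depends on the heights whereas $Q$ controls only their
gradients. We will remove this dependence by moving the field.

\begin{definition}
Let $\cA(r,\delta)$ be the space of functions $v$ of $(\varphi_x)_{x\in B_r}$ that
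are bounded and holomorphic on the strip $\{\max_x|\im\varphi_x|<\delta\}$, are
real on real fields, and satisfy $v(\varphi+2\pi)=v(\varphi)$. Write $|v|_\delta$
for the supremum of $|v|$ on the strip. A \emph{local function} is an element of
some $\cA(r,\delta)$. Its part of \emph{charge} $q\in\Z$ is
\[
 \hat v_q(\varphi)=\frac1{2\pi}\int_0^{2\pi}v(\varphi+t)e^{-iqt}\,dt ,
\]
and $v$ is \emph{neutral} if $v=\hat v_0$. Here $\varphi+t$ means that $t$ is added
at every site.
\end{definition}

Suppose that a Hamiltonian $H$ depends only on gradients and is perturbed by a
term $\hat v_q$ of range $\ell$, with $q\ne0$. Let $\chi$ be a bump equal to $1$ on
$B_\ell$. To first order, the substitution $\varphi\mapsto\varphi+s(\varphi)\chi$
and its Jacobian subtract $\partial_\chi s-s\,\partial_\chi H$ from the
Hamiltonian. The choice
\[
 s=\frac{\hat v_q}{iq-\partial_\chi H}
\]
cancels $\hat v_q$ up to a relative error of order $\partial_\chi^2H$. In two
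dimensions $\|\nabla\chi\|_2$ is bounded, so this error is $O(1/\beta)$ for every
$\ell$. Moreover $s$ is bounded however large the real number $\partial_\chi H$
may be, so large fields need no separate treatment.

We repeat this step on the scales $\ell_j$, with errors $\alpha_j$, where
\begin{equation}\label{eq:scales}
 \ell_j=8^j\ell_0,\qquad \alpha_j=10\cdot8^{-8j}e^{-\beta/8},
 \qquad\text{so that}\qquad\sum_{j\ge0}\ell_j^7\alpha_j\le Ce^{-\beta/8}.
\end{equation}

\begin{theorem}\label{thm:normal}
Let $\beta\ge\beta_0(J)$. For $j\ge0$ there are neutral
$w_j\in\cA(\ell_j,1/\ell_j)$, and functions $u_j,\omega_j:\R^{\Z^2}\to\R$ that are
uniform limits of local functions, such that
\[
 |w_j|_{1/\ell_j}\le\alpha_j,\qquad |u_j|\le\alpha_j,\qquad
 \omega_0=0,\qquad|\omega_{j+1}-\omega_j|\le2^{-j-1},
\]
and the following holds whenever $n\ge\ell_k$. If $\varphi\in\Omega_n$ has density
proportional to $e^{-H_k-U_k}$, where
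\[
 H_k(\varphi)=\frac12(\varphi,Q\varphi)+\sum_{x\in\Lambda_n}\sum_{j<k}w_j(\tau_x\varphi),
 \qquad U_k(\varphi)=\sum_{x\in\Lambda_n}u_k(\tau_x\varphi),
\]
then $(\varphi_x+\omega_k(\tau_x\varphi))_{x\in\Lambda_n}$ has the law of
$\sigma+\zeta$ on $\Omega_n$.
\end{theorem}

Given $n\ge\ell_0$, choose $k=k(n)$ with $\ell_k\le n<8\ell_k$. Then
$|U_k|\le n^2\alpha_k\to0$. It therefore remains to study the probability measure
$\nu_n\propto e^{-H_{k(n)}}d\varphi$ on $\Omega_n$.

\begin{theorem}\label{thm:clt}
Let $\beta\ge\beta_0(J)$. There is a real $2\times2$ matrix $\Sigma$ with
$|\Sigma|\le Ce^{-\beta/8}$ such that:
\begin{itemize}
\item[\textnormal{(1)}] if $\sum_xf_x=0$, then
 $0\le\log\nu_n(e^{(f,\varphi)})\le C\beta\,(f,(-\Delta)^{-1}f)$;
\item[\textnormal{(2)}] if $f$ is diffuse, then
 $\log\nu_n(e^{(f,\varphi)})-\frac12(f,(Q+\nabla^*\Sigma\nabla)^{-1}f)\to0$;
\item[\textnormal{(3)}] if $f$ is diffuse and $v$ is a local function, then
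 $\sum_xf_xv(\tau_x\varphi)\to0$ in $L^2(\nu_n)$.
\end{itemize}
\end{theorem}

By \eqref{eq:Q} and the bound on $\Sigma$, the Fourier symbol $\mu(p)$ of
$Q+\nabla^*\Sigma\nabla$ satisfies
\begin{equation}\label{eq:symbol}
 \re\mu(p)\ge c|p|^2/\beta,
\end{equation}
so the inverse in (2) is well defined.

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $k=k(n)$ and $\Xi=\sum_xf_x\omega_k(\tau_x\varphi)$, so that $|\Xi|\le\|f\|_1$.
By Theorem~\ref{thm:normal}, whenever $\sum_xf_x=0$,
\begin{equation}\label{eq:transfer}
 \avg{e^{(f,\sigma)}}^{\Lambda_n}_{J,\beta}\;e^{\frac\beta8(f,T^{-1}f)}
 =e^{O(n^2\alpha_k)}\,\nu_n(e^{(f,\varphi)+\Xi}).
\end{equation}
Let $f$ be diffuse. Then $(f,T^{-1}f)\le2\|f\|_2^2\to0$. The $\omega_k$ converge
uniformly to a uniform limit of local functions, so Theorem~\ref{thm:clt}(3) gives
$\Xi\to0$ in $L^2(\nu_n)$. Since $\Xi$ is bounded, item (1) and Cauchy--Schwarz
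allow us to drop it from \eqref{eq:transfer}, and item (2) applies.

Next, $\mu(p)=p\cdot\mathsf ap+O(|p|^3)$ with the positive definite matrix
$\mathsf a=v_J^2/\beta+\frac12(\Sigma+\Sigma^{\mathsf T})$. Hence
$1/\mu(p)=1/(p\cdot\mathsf ap)+O_\beta(1/|p|)$. The error is negligible, because
\[
 n^{-2}\sum_{p\ne0}|\hat f(p)|^2/|p|\le C\|f\|_2\,(f,(-\Delta)^{-1}f)^{1/2}\to0,
\]
where $p$ runs over the dual torus. Thus
\[
 \log\avg{e^{(f,\sigma)}}^{\Lambda_n}_{J,\beta}
 =\frac1{2n^2}\sum_{p\ne0}\frac{|\hat f(p)|^2}{p\cdot\mathsf ap}+o(1).
\]
For $m\in\Z^2\setminus\{0\}$ and the diffuse sequence
$f_x=n^{-2}\cos(2\pi m\cdot x/n)$, the limit is $(16\pi^2m\cdot\mathsf am)^{-1}$.
The left-hand side is unchanged when $m$ is rotated by $\pi/2$, so $\mathsf a$ is a
scalar. Define $\betaeff$ by $\mathsf a=v_J^2/\betaeff$. The bound on $\Sigma$ gives
$\betaeff=\beta+O_J(\beta^2e^{-\beta/8})$. Finally, the symbol $\lambda(p)$ of
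$-\Delta$ satisfies $1/\lambda(p)=1/|p|^2+O(1)$, so it may replace $|p|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon\to0$ along a sequence. By Proposition~\ref{prop:limit}, we can choose
increasing $n=n(\epsilon)$ with $\epsilon n\to\infty$ such that the values of
$\log\avg{e^{(f_\epsilon,\sigma)}}$ on $\Lambda_n$ and on $\Z^2$ differ by $o(1)$.
By \eqref{eq:feps}, $\|f_\epsilon\|_1=O(1)$ and $\|f_\epsilon\|_2=O(\epsilon)$.
On $\Lambda_n$,
\[
 (f_\epsilon,(-\Delta)^{-1}f_\epsilon)
 =\frac1{(\epsilon n)^2}\sum_{p\ne0}
 \frac{|\hat f_\epsilon(\epsilon p)|^2}{\epsilon^{-2}\lambda(\epsilon p)},
 \qquad p\in\frac{2\pi}{\epsilon n}\Z^2\cap(-\pi/\epsilon,\pi/\epsilon]^2 .
\]
Again by \eqref{eq:feps}, $\hat f_\epsilon(\epsilon p)=O(|p|)$, and
$\hat f_\epsilon(\epsilon p)\to\hat f(p)=\int f(x)e^{-ip\cdot x}dx$ locally
uniformly. So the summands are bounded and converge to $|\hat f(p)|^2/|p|^2$
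locally uniformly away from $0$. By Parseval, the terms with $|p|>A$ contribute
$O(A^{-2}\epsilon^{-2}\|f_\epsilon\|_2^2)=O(A^{-2})$. The Riemann sum therefore
tends to
\[
 \frac1{4\pi^2}\int_{\R^2}\frac{|\hat f(p)|^2}{|p|^2}\,dp
 =(f,(-\Delta_{\R^2})^{-1}f)_{\R^2}.
\]
In particular $f_\epsilon$ is diffuse, and Theorem~\ref{thm:torus} gives the claim.
\end{proof}

\section{The change of variables}\label{sec:change}

A local function $X_0$ defines a vector field $X=(X_0\circ\tau_z)_z$ on
$\R^{\Lambda_n}$, for every $n$. This field is smooth and bounded. Its flow
$\Phi_t$ commutes with the $\tau_x$ and with the addition of $2\pi$, and so acts on
$\Omega_n$.

\subsection{The vector field}

\begin{lemma}\label{lem:field}
Suppose that $w_j\in\cA(\ell_j,1/\ell_j)$, $j<k$, are neutral and
$|w_j|_{1/\ell_j}\le\alpha_j$. Let $\ell=\ell_k$ and $v\in\cA(\ell,1/\ell)$. Then
there are $X_0\in\cA(5\ell,1/\ell)$ and $\rho\in\cA(3\ell,1/\ell)$ with
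\[
 |X_0|_{1/\ell}\le64\ell^2|v|_{1/\ell},\qquad
 |\rho|_{1/\ell}\le C\beta^{-1}|v|_{1/\ell},
\]
where $C$ is independent of $k$, such that on $\R^{\Lambda_n}$, for all $n\ge8\ell$,
\begin{equation}\label{eq:cohom}
 \dive X-(X,\partial H_k)=\sum_{x\in\Lambda_n}(v-\hat v_0+\rho)\circ\tau_x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_z=\min\{1,(2-|z|/\ell)_+\}$ for $z\in\Z^2$, and define
\[
 y(\varphi)=(Q\chi,\varphi)+\sum_{j<k}\sum_{x\in\Z^2}\partial_\chi(w_j\circ\tau_x)(\varphi).
\]
Only the $x$ with $|x|<2\ell+\ell_j$ contribute, and there are at most $C\ell^2$ of
them. Since $\ell_j\le\ell/8$, the function $y$ depends only on
$\varphi|_{B_{3\ell}}$. It is holomorphic on the strip of width $1/\ell$, real on
real fields, and unchanged when a real constant is added to $\varphi$. We claim
that on this strip
\begin{equation}\label{eq:y}
 |\partial_\chi y|\le C/\beta,\qquad|\im y|\le\tfrac12 .
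\end{equation}

As $w_j$ is neutral, constants may be subtracted from the directions in which it
is differentiated. Cauchy's estimate therefore gives, for real $\psi$,
\[
 |\partial_\psi\partial_\chi(w_j\circ\tau_x)|\le C\ell_j^2\alpha_j\osc(\psi)\osc(\chi),
 \qquad\osc(\chi)\le2\ell_j/\ell,
\]
where $\osc$ is the oscillation on $x+B_{\ell_j}$. For the quadratic term,
$(\chi,Q\chi)\le C\|\nabla\chi\|_2^2/\beta\le C/\beta$. Also
$\|Q\chi\|_1\le C\ell/\beta$, because $Q$ has finite range and annihilates
constants. Summing over $x$ and $j$ and using \eqref{eq:scales}, we get
\[
 |\partial_\chi y|\le\frac C\beta+C\sum_j\ell_j^4\alpha_j\le\frac C\beta,\qquad
 |\partial_\psi y|\le C\ell\Big(\frac1\beta+\sum_j\ell_j^3\alpha_j\Big)\|\psi\|_\infty
 \le\frac{C\ell}\beta\|\psi\|_\infty .
\]
Integrating the second bound along the segment from $\re\varphi$ to $\varphi$ gives
$|\im y|\le C/\beta$. This proves \eqref{eq:y}.

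Now set
\[
 s=\sum_{q\ne0}\frac{\hat v_q}{iq-y},\qquad
 \rho=(\partial_\chi y)\sum_{q\ne0}\frac{\hat v_q}{(iq-y)^2}.
\]
At each point of the strip, $|iq-y|\ge|q|/2$ by \eqref{eq:y}, and
$\sum_q|\hat v_q|^2\le|v|_{1/\ell}^2$ by Parseval. By Cauchy--Schwarz both series
converge uniformly, with $|s|_{1/\ell}\le4|v|_{1/\ell}$ and
$|\rho|_{1/\ell}\le C\beta^{-1}|v|_{1/\ell}$. On real fields the terms $q$ and $-q$
are complex conjugates, so $s,\rho\in\cA(3\ell,1/\ell)$. Since $\chi=1$ on $B_\ell$,
we have $\partial_\chi\hat v_q=iq\hat v_q$, and termwise differentiation yields
\begin{equation}\label{eq:s}
 \partial_\chi s-ys=v-\hat v_0+\rho .
\end{equation}

Take $X_0=\sum_x\chi_{-x}\,s\circ\tau_x$. It obeys the stated bound because $\chi$ is
supported on at most $16\ell^2$ sites. On the torus,
$X=\sum_{x\in\Lambda_n}(s\circ\tau_x)\chi^x$, where $\chi^x$ is the copy of $\chi$
centred at $x$. For $n\ge8\ell$ the box $B_{3\ell}$ embeds in $\Lambda_n$, so the
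derivatives of $s\circ\tau_x$ and $H_k$ in the direction $\chi^x$ are
$(\partial_\chi s)\circ\tau_x$ and $y\circ\tau_x$. Thus \eqref{eq:cohom} is the sum
of the translates of \eqref{eq:s}.
\end{proof}

\subsection{Norms and the effect of a flow}

Composition with a flow creates terms of every range. We measure them as follows.

\begin{definition}
For $v:\R^{\Z^2}\to\R$, we write $\|v\|_{(j)}\le a$ if
\[
 v=\sum_{m\ge0}v^{(m)},\qquad v^{(m)}\in\cA((m+1)\ell_j,1/\ell_j),\qquad
 \sum_{m\ge0}\beta^m|v^{(m)}|_{1/\ell_j}\le a .
\]
\end{definition}

These bounds add under countable sums. If $\|v\|_{(j)}\le a$, then
$\|v\|_{(j+1)}\le a$ and $|v|\le a$, and $v$ is a uniform limit of local functions.

\begin{lemma}\label{lem:flow}
Let $\ell=\ell_k$ and $X_0\in\cA(5\ell,1/\ell)$, with
$|X_0|_{1/\ell}\le\kappa\le1/(12\beta\ell)$. If $\|v\|_{(k)}\le a$, there are
functions $v^\sharp,v^\flat$, independent of $n$, with
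$\|v^\sharp\|_{(k+1)},\|v^\flat\|_{(k+1)}\le12\beta\ell\kappa a$, such that on every
torus
\[
 v\circ\Phi_1=v+v^\sharp,\qquad\int_0^1v\circ\Phi_t\,dt=v+v^\flat .
\]
\end{lemma}

\begin{proof}
For a local function $g$, let $(Xg)(\varphi)$ be the derivative of
$z\mapsto g(\varphi+zX(\varphi))$ at $z=0$. This operation increases the range by at
most $5\ell$. By Cauchy's estimate, $|Xg|_{\delta-d}\le(\kappa/d)|g|_\delta$ for
$0<d<\delta\le1/\ell$. Using this $r$ times with $d=1/(2\ell r)$, and $r^r\le e^rr!$,
we obtain
\[
 \frac1{r!}|X^rg|_{1/(2\ell)}\le(6\ell\kappa)^r|g|_{1/\ell}.
\]
On every torus, $\frac{d^r}{dt^r}g\circ\Phi_t=(X^rg)\circ\Phi_t$. Taylor's theorem
thus gives $g\circ\Phi_t=\sum_{r\ge0}t^rX^rg/r!$ for $t\in[0,1]$, and we may take
\[
 v^\sharp=\sum_{r\ge1}\sum_{m\ge0}\frac{X^rv^{(m)}}{r!},\qquad
 v^\flat=\sum_{r\ge1}\sum_{m\ge0}\frac{X^rv^{(m)}}{(r+1)!}.
\]
The range of $X^rv^{(m)}$ is at most $(m+r+1)\ell_{k+1}$, so we can give it the
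weight $\beta^{m+r}$ at scale $k+1$. Both norms are then at most
$a\sum_{r\ge1}(6\beta\ell\kappa)^r\le12\beta\ell\kappa a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

We argue by induction on $k$, with the stronger bounds
\begin{equation}\label{eq:ind}
 \|u_k\|_{(k)}\le\alpha_k,\qquad
 \|\omega_{j+1}-\omega_j\|_{(j+1)}\le2^{-j-1}\quad(j<k).
\end{equation}
In particular $\|\omega_k\|_{(k)}\le1$. For $k=0$, use Lemma~\ref{lem:smooth} and set
$u_0(\varphi)=-\log\vartheta((T\varphi)_0)$. Since $T$ is stochastic and
$|\vartheta(t)-1|\le4e^{-\beta/8}$ for $|\im t|<1$, we have $u_0\in\cA(\ell_0,1)$ and
$|u_0|_1\le\alpha_0$.

Suppose that step $k$ has been reached. Let $\ell=\ell_k$, and decompose
$u_k=\sum_mu^{(m)}$ as in \eqref{eq:ind}. Apply Lemma~\ref{lem:field} to $v=u^{(0)}$,
and put
\[
 w_k=\hat v_0,\qquad g=v-w_k+\rho,\qquad\kappa=64\ell^2\alpha_k .
\]
Then $w_k$ is neutral with $|w_k|_{1/\ell}\le\alpha_k$. Moreover
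$\|g\|_{(k)}\le3\beta^2\alpha_k$ and $\|X_0\|_{(k)}\le\beta^4\kappa$, and
$12\beta\ell\kappa\le1$ by \eqref{eq:scales}.

Let $n\ge\ell_{k+1}$. The map $\Phi_1$ pushes the density $e^{-\tilde H}$ forward to
$e^{-H_k-U_k}$, where $\tilde H=(H_k+U_k)\circ\Phi_1-\log\det\partial\Phi_1$. By
Liouville's formula, \eqref{eq:cohom} and Lemma~\ref{lem:flow},
\begin{align*}
 \tilde H&=H_k+U_k\circ\Phi_1-\int_0^1\big(\dive X-(X,\partial H_k)\big)\circ\Phi_t\,dt\\
 &=H_k+\sum_{x\in\Lambda_n}(u_k+u_k^\sharp-g-g^\flat)\circ\tau_x .
\end{align*}
Hence $\tilde H=H_{k+1}+U_{k+1}$ if we define
\[
 u_{k+1}=\sum_{m\ge1}u^{(m)}-\rho+u_k^\sharp-g^\flat .
\]
For $m\ge1$ the range of $u^{(m)}$ is at most $m\ell_{k+1}$, so its weight drops from
$\beta^m$ to $\beta^{m-1}$ at the new scale. The range of $\rho$ is less than
$\ell_{k+1}$. Therefore
\[
 \|u_{k+1}\|_{(k+1)}\le\Big(\frac C\beta+C\beta^3\ell_k^3\alpha_k\Big)\alpha_k
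 \le8^{-8}\alpha_k=\alpha_{k+1},
\]
for $\beta\ge\beta_0(J)$ independent of $k$.

It remains to compose the maps. Since
$\Phi_1(\varphi)_0=\varphi_0+\int_0^1X_0(\Phi_t\varphi)\,dt$, we have
$\Phi_1(\varphi)_x+\omega_k(\tau_x\Phi_1\varphi)=\varphi_x+\omega_{k+1}(\tau_x\varphi)$
with
\[
 \omega_{k+1}=\omega_k+\omega_k^\sharp+X_0+X_0^\flat,\qquad
 \|\omega_{k+1}-\omega_k\|_{(k+1)}\le C\beta^4\ell_k^3\alpha_k\le2^{-k-1}.
\]
This completes the induction. \qed

\section{Homogenisation of the gradient model}\label{sec:hom}

\subsection{Langevin dynamics}

Write $H=H_{k(n)}$. For a vector field $\eta$, let $(I\eta)_x$ be its signed sum
along the lattice path $0\to(x_1,0)\to x$, so that
$I\nabla\varphi=\varphi-\varphi_0$. By neutrality,
\[
 H(\varphi)=\frac12(\varphi,Q\varphi)+V(\nabla\varphi),\qquad
 V(\eta)=\sum_{x\in\Lambda_n}\sum_{j<k(n)}w_j(I\tau_x\eta).
\]
The function $w_j\circ I$ depends only on $\eta|_{B_{\ell_j}}$. By Cauchy's estimate,
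its partial derivatives of order $r\le3$ are bounded by $C\ell_j^r\alpha_j$. Let $V'$
be the gradient of $V$, and $V''$ its Hessian, viewed as a matrix of $2\times2$
blocks. Scale $j$ contributes at most $C\ell_j^4\alpha_j1_{|z|\le2\ell_j}$ to
$V''_{x,x+z}$, so
\begin{equation}\label{eq:hess}
 \sum_z(1+|z|)\sup_{x,\eta}|V''_{x,x+z}(\eta)|\le C\sum_j\ell_j^7\alpha_j
 \le Ce^{-\beta/8}.
\end{equation}
Set $R=\nabla Q^{-1/2}$ and $P=RR^*=\nabla Q^{-1}\nabla^*$. These convolution
operators annihilate constants. By \eqref{eq:Q} and \eqref{eq:hess}, the $\ell^2$
operator norms satisfy
\begin{equation}\label{eq:contract}
 \|P\|=\|R\|^2\le C\beta,\qquad\|P\|\sup_\eta\|V''(\eta)\|\le\tfrac12 .
\end{equation}

On fields of sum zero, consider the diffusion
\[
 d\varphi=-Q^{-1}\partial H(\varphi)\,dt+\sqrt2\,Q^{-1/2}dW,
\]
where the $W_x$ are independent Brownian motions. Its drift is smooth and
Lipschitz. It is reversible for $\nu_n$ taken modulo constants, with Dirichlet form
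$\nu_n((\partial G,Q^{-1}\partial G))$. Take the stationary solution indexed by
$t\in\R$, and let $\eta=\nabla\varphi$ and $b(t)=V''(\eta(t))$. Variation of constants
gives
\begin{equation}\label{eq:fixed}
 \eta=R\xi-PK_-V'(\eta),\qquad(K_\pm Z)(t)=\int_0^\infty e^{-s}Z(t\pm s)\,ds,
\end{equation}
where the $\xi_x(t)=\sqrt2\int_{-\infty}^te^{s-t}dW_x(s)$ are independent
Ornstein--Uhlenbeck processes.

For random fields $Z_x(t)$ that are stationary in time jointly with $(\varphi,\xi)$,
let $\|Z\|^2=\E\|Z(0)\|_2^2$. The operators $K_\pm$ have norm at most one. By
\eqref{eq:contract},
\begin{equation}\label{eq:N}
 \cN=(1+PK_+b)^{-1}=\sum_{r\ge0}(-PK_+b)^r
\end{equation}
has norm at most $2$. The same holds pathwise for the norm $\sup_t\|Z(t)\|_2$.

\begin{lemma}[Helffer--Sj\"ostrand representation]\label{lem:HS}
Let $\sum_xf_x=0$, $F=\nabla(-\Delta)^{-1}f$ and $Y=(f,\varphi(0))$. Set
$S=(F,(\cN PF)(0))$. Then $|S|\le C\beta\|F\|_2^2$, and
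\[
 \E[Ye^{\gamma Y}]=\gamma\,\E[Se^{\gamma Y}]\qquad(\gamma\in\R).
\]
\end{lemma}

\begin{proof}
The bound on $S$ follows from the pathwise bound on $\cN$. We have $Y=(F,\eta(0))$,
and $\E Y=0$ by translation invariance. All exponential moments of $Y$ are finite,
as $V$ is bounded for fixed $n$.

The derivative $\theta(t)$ of $\eta(t)$ with respect to the initial condition solves
$\dot\theta=-(1+Pb(t))\theta$, so $\|\theta(t)\|_2\le e^{-t/2}\|\theta(0)\|_2$. If
$\cP_t$ denotes the semigroup, the Lipschitz constant of $\cP_tY$ therefore tends to
zero, and $\cP_tY\to0$ in $L^2(\nu_n)$. Integrating the time derivative of
$\nu_n(e^{\gamma Y}\cP_tY)$ gives
\[
 \E[Ye^{\gamma Y}]
 =\gamma\int_0^\infty\nu_n\big(e^{\gamma Y}(Q^{-1}f,\partial\cP_tY)\big)\,dt
 =\gamma\,\E\Big[e^{\gamma Y}\int_0^\infty(F,\theta(t))\,dt\Big],
\]
where now $\theta(0)=\nabla Q^{-1}f=PF$. Iterating Duhamel's formula, the inner
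integral equals
\[
 (F,PF)+\sum_{r\ge1}(-1)^r\int_{0<t_1<\dots<t_r}e^{-t_r}
 \big(F,Pb(t_r)\cdots Pb(t_1)PF\big)\,dt_1\cdots dt_r .
\]
Since $P$ and $b(t)$ are symmetric, the order of the times in the product can be
reversed. The series is then the expansion of $S$ given by \eqref{eq:N}.
\end{proof}

\subsection{Quasilocal fields}

We need to show that $S$ concentrates. The required ergodicity comes from the
independence of the $\xi_x$.

\begin{definition}
A scalar or vector field $Z$ on $\Lambda_n\times\R$ is \emph{stationary} if
$Z_x(t)=G(\tau_x\xi(t+\cdot))$ for a square-integrable $G$. We then set
$\|Z\|_*=\|Z\|/n=(\E|Z_0(0)|^2)^{1/2}$. It is \emph{elementary} if $G$ is bounded,
involves only finitely many of the paths $\xi_x$, and does not depend on $n$.
A sequence of stationary fields, indexed by $n$, is \emph{quasilocal} if for every
$\delta>0$ there is an elementary $Z'$ with $\limsup_n\|Z-Z'\|_*\le\delta$.
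\end{definition}

If $Z$ is quasilocal, then $\E Z_0(0)$ converges as $n\to\infty$. If the limit is
zero, we call $Z$ \emph{centred}, and $Z'$ can then be chosen centred. An
elementary field has a finite range of dependence. So if $Z$ is elementary and
centred, then for deterministic $g$,
\begin{equation}\label{eq:finitedep}
 \E\Big|\sum_xg_xZ_x(0)\Big|^2\le C_Z\|g\|_2^2 .
\end{equation}
By approximation, for every centred quasilocal $Z$,
\begin{equation}\label{eq:lln}
 \sum_xg_xZ_x(0)\to0\ \text{ in }L^2\qquad
 \text{if }\|g\|_1=O(1)\text{ and }\|g\|_2\to0 .
\end{equation}

Let $M$ be $R$ or $P$. Its symbol is bounded, independent of $n$, and continuous
away from $0$. Given $\delta>0$, let $M'$ be the finite-range convolution operator
whose symbol is a sufficiently long partial Fourier sum of that of $M$. By Parseval
and convergence of Riemann sums, the kernel of $M-M'$ has $\ell^2(\Lambda_n)$ norm at
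most $\delta$ for large $n$. For centred elementary $Z$ and deterministic
$D:\Lambda_n\to\R$, the bound \eqref{eq:finitedep} then gives
\begin{equation}\label{eq:approx}
 \|(M-M')(DZ)\|\le C_Z\delta\|D\|_2,\qquad\text{and in particular}\qquad
 \|(M-M')Z\|_*\le C_Z\delta .
\end{equation}

\begin{lemma}\label{lem:quasi}
The field $\eta$ is quasilocal, and the operators $P$, $K_\pm$, $b$ and $\cN$
preserve quasilocality.
\end{lemma}

\begin{proof}
Quasilocality is preserved by sums, by bounded Lipschitz functions of finitely many
translates, and by $\|\cdot\|_*$-limits that are uniform in $n$. By truncation, $\xi$
is quasilocal. For a uniformly bounded linear operator it suffices to consider
elementary fields. The $K_\pm$ map these to elementary fields. For $R$ and $P$,
subtract the mean and use \eqref{eq:approx}.

The scales $j>j_0$ contribute at most $C\sum_{j>j_0}\ell_j^7\alpha_j$ to $V'_x$ and to
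the sum \eqref{eq:hess}. The scales $j\le j_0$ contribute bounded Lipschitz functions
of finitely many variables, independent of $n$ for large $n$. Hence
$Z\mapsto V'(Z)$ preserves quasilocality. By \eqref{eq:contract}, the map
$Z\mapsto R\xi-PK_-V'(Z)$ is a contraction with constant $\frac12$. By
\eqref{eq:fixed}, its iterates from $0$ converge to $\eta$, with an error at most
$2^{1-m}\|R\xi\|_*$ in $\|\cdot\|/n$ after $m$ steps. So $\eta$ is stationary and
quasilocal.

If $Z$ is elementary, and hence bounded, the same truncation in $j$ shows that
$bZ=V''(\eta)Z$ is quasilocal. The claim for $\cN$ follows from \eqref{eq:N}.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $D:\Lambda_n\to\R$ be deterministic, with $\|D\|_2=O(1)$ and
$\|\nabla D\|_2\to0$, and let $Z$ be quasilocal. Then $\|D\|_\infty\to0$, and the
commutator with multiplication by $D$ satisfies $\|[b,D]Z\|\to0$. If $Z$ is centred,
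then also $\|[P,D]Z\|\to0$.
\end{lemma}

\begin{proof}
Averaging over an $r\times r$ square gives
$\|D\|_\infty\le\|D\|_2/r+2r\|\nabla D\|_2$ for $r\le n$, which proves the first claim.
For any matrix $M$, possibly random,
$([M,D]Z)_x=\sum_zM_{x,x+z}(D_{x+z}-D_x)Z_{x+z}$. By stationarity of $Z$,
\[
 \|[M,D]Z\|\le2\|\nabla D\|_2\,\|Z\|_*\sum_z|z|\sup|M_{x,x+z}|,
\]
the supremum being over $x$ and the randomness. This tends to zero for $M=b$, by
\eqref{eq:hess}, and for every fixed finite-range convolution operator.

For the last claim we may take $Z$ centred and elementary, since
$\|[P,D]Z\|\le2\|P\|\,\|D\|_2\|Z\|_*$. Then \eqref{eq:approx} shows that replacing $P$
by its finite-range approximation costs at most $2C_Z\delta\|D\|_2$, with $\delta$
arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

We use the notation of Lemma~\ref{lem:HS}. Note that
$\|F\|_2^2=(f,(-\Delta)^{-1}f)$.

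\begin{proof}[Proof of \textnormal{(1)}]
Let $\cM(\gamma)=\E e^{\gamma Y}$. Then $\cM\ge1$ by Jensen's inequality, and
Lemma~\ref{lem:HS} gives
\begin{equation}\label{eq:ode}
 (\log\cM)'(\gamma)=\gamma\,\E[Se^{\gamma Y}]/\cM(\gamma).
\end{equation}
Integrate over $\gamma\in[0,1]$ and use the bound on $S$.
\end{proof}

\begin{proof}[Proof of \textnormal{(2)}]
Regard the unit vectors $e_1,e_2$ as constant vector fields, and define
\[
 E^i=\cN e_i,\qquad\Sigma e_i=\lim_{n\to\infty}\E\,(K_+bE^i)_0(0),\qquad
 Z^i=K_+bE^i-\Sigma e_i .
\]
By Lemma~\ref{lem:quasi}, the limit exists, $E^i$ is quasilocal, and $Z^i$ and $PZ^i$
are centred quasilocal fields. By \eqref{eq:hess}, $|\Sigma|\le Ce^{-\beta/8}$. Since
$P$ annihilates constants, $E^i=e_i-PZ^i$.

Let $f$ be diffuse, $h=(Q+\nabla^*\Sigma\nabla)^{-1}f$ and $D=(D_1,D_2)=\nabla h$. Then
$D+P\Sigma D=\nabla Q^{-1}f=PF$. By \eqref{eq:symbol},
\[
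 \|D\|_2\le C\beta\|F\|_2=O(1),\qquad\|\nabla D\|_2\le C\beta\|f\|_2\to0 .
\]
Consider the field $\tilde E=\sum_iD_iE^i=D-\sum_iD_iPZ^i$. As $K_+$ commutes with
multiplication by $D_i$,
\[
 (1+PK_+b)\tilde E=D+P\Sigma D+\sum_i\big([P,D_i]Z^i+PK_+[b,D_i]E^i\big).
\]
The last sum tends to zero by Lemma~\ref{lem:comm}. Applying $\cN$, we find
$\|\tilde E-\cN PF\|\to0$. Hence, with errors in $L^2$,
\[
 S=(F,D)-\sum_i\big(D_iF,(PZ^i)(0)\big)+o(1)=(f,h)+o(1).
\]
The second equality is \eqref{eq:lln}, which applies because
$\|D_iF\|_1\le C\|D\|_2\|F\|_2=O(1)$ and $\|D_iF\|_2\le\|D_i\|_\infty\|F\|_2\to0$.

By (1), $\cM(2\gamma)$ is bounded for $\gamma\in[0,1]$. Thus \eqref{eq:ode} and
Cauchy--Schwarz give $(\log\cM)'(\gamma)=\gamma(f,h)+o(1)$ uniformly on $[0,1]$, and
$\log\cM(1)=\frac12(f,h)+o(1)$.
\end{proof}

\begin{proof}[Proof of \textnormal{(3)}]
Let $v$ have range $r$. By analyticity in a strip, $v=\sum_q\hat v_q$ converges
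uniformly on real fields. Since $\|f\|_1=O(1)$, we may treat each $\hat v_q$
separately. The field $\hat v_0(\tau_x\varphi)=\hat v_0(I\tau_x\eta)$ is quasilocal.
As $\sum_xf_x=0$, we can subtract its mean and apply \eqref{eq:lln}.

For $q\ne0$ we use Mermin's argument \cite{Mer}. Given $\delta>0$, recurrence of
$\Z^2$ provides a finitely supported $\psi$ with $\psi=1$ on $B_r$ and
$\|\nabla\psi\|_2\le\delta$. Let $G_x=\hat v_q\cdot\overline{\hat v_q\circ\tau_x}$. For
large $n$ and all but $C_\psi$ sites $x$, we have $\partial_\psi G_x=iqG_x$. For these
$x$, integration by parts on $\Omega_n$ gives
\[
 |q|\,|\nu_n(G_x)|=|\nu_n(G_x\,\partial_\psi H)|
 \le C_v\,\nu_n((\partial_\psi H)^2)^{1/2}
 =C_v\,\nu_n(\partial_\psi^2H)^{1/2}\le C_v\delta,
\]
where the last step uses \eqref{eq:Q} and \eqref{eq:hess}. By translation invariance,
\[
 \nu_n\Big(\Big|\sum_xf_x\,\hat v_q\circ\tau_x\Big|^2\Big)
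 \le C_{v,\psi}\|f\|_2^2+C_v\delta\|f\|_1^2 .
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\appendix
\section{Existence of the infinite-volume limit}\label{app:limit}

\begin{proposition}\label{prop:limit}
For $\beta\ge\beta_0(J)$, the law of $\nabla\sigma$ under
$\avg{\cdot}^{\Lambda_n}_{J,\beta}$ converges weakly as $n\to\infty$. Moreover
$\avg{e^{(f,\sigma)}}^{\Lambda_n}_{J,\beta}\to\avg{e^{(f,\sigma)}}^{\Z^2}_{J,\beta}$
for every finitely supported $f$ with $\sum_xf_x=0$.
\end{proposition}

\begin{proof}
The finite-dimensional laws of an elementary field do not depend on $n$ for large
$n$. By Lemma~\ref{lem:quasi}, those of $\nabla\varphi$ under $\nu_n$ therefore
converge. Under $\nu_n$, the variable $\varphi_0$ modulo $2\pi$ is uniform and
independent of $\nabla\varphi$. For fixed $f$, approximating the $\omega_k$ uniformly by
local functions now shows that $(f,\varphi)+\Xi$ in \eqref{eq:transfer} converges in
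law.

Its exponential is uniformly integrable by Theorem~\ref{thm:clt}(1), because
$\hat f(p)=O(|p|)$ makes $(f,(-\Delta)^{-1}f)$ bounded in $n$. Also $(f,T^{-1}f)$
converges, being a Riemann sum in Fourier space. By \eqref{eq:transfer},
$\avg{e^{(f,\sigma)}}^{\Lambda_n}_{J,\beta}$ has a finite limit for every such $f$. Both
claims follow from the continuity theorem for moment generating functions.
\end{proof}

\end{document}
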